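\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bbm}

\DeclareMathOperator{\fpdim}{FPdim}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\one}{\mathbbm{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem*{introthm}{Theorem \ref{thm:main}}
\newtheorem*{introlem}{Lemma \ref{lem:main}}
\newtheorem*{introodd}{Proposition \ref{prop:odd}}
\newtheorem*{introseven}{Proposition \ref{prop:seven}}
\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{\Large Rank-finiteness for fusion categories\\ with a given dimension field}
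\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Fix a number field $\K$. We prove that there are only finitely many fusion categories of each rank whose Frobenius-Perron dimension generates $\K$, provided every quadratic subfield of $\K$ is ramified at some odd prime which does not divide the global dimension. There is no condition when $\K$ has odd degree, and for quadratic fields the result is effective and uniform in $\K$. The main tool is a lemma which produces simple objects of the Drinfeld center from ramified primes. We also use it to restrict the dimension fields of odd degree. Lastly, we show that no spherical fusion category of rank 7 has a dimension field of degree 7.
\end{abstract}

\section*{Introduction}

Ostrik asked whether there are only finitely many fusion categories of each rank \cite{O03}. The answer is yes for categories of integer Frobenius-Perron dimension \cite[Proposition 8.38]{ENO}, for modular categories \cite{BNRW}, and for braided fusion categories \cite{JMNR}. Pivotal categories have been treated through rank 4 \cite{O03,O15,DPP}. The general question is open. The case which these results leave out, that of irrational dimension and no braiding, is the case of the Haagerup and extended Haagerup categories and of the infinite families recently constructed in \cite{GSY,Hu,RW}.

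Gannon and Schopieray \cite{GS} proposed that results about integer dimensions should be extended to an arbitrary \emph{dimension field} $\K_0:=\Q(\fpdim(\C))$. We take up this proposal for rank-finiteness. When $\K_0=\Q$ the proof is Landau's argument for finite groups: the formal codegrees $f_E$ are integers, and $\sum_E\dim(E)/f_E=1$ has finitely many solutions with a given number of terms. Over $\Q(\sqrt5)$ the same equation has infinitely many solutions with two terms, coming from the fusion rings $x^2=1+kx$ with $k=1,4,11,29,\ldots$. A new constraint on formal codegrees is therefore needed. Ours is the following special case of the main lemma. Here ``$p$ divides $f$'' means that $f/p$ is an algebraic integer.

\begin{introlem}
Let $f$ be a formal codegree of a spherical fusion category $\C$, and let $p$ be an odd prime which does not divide $f$. If $\sigma$ lies in the inertia group at $p$ and $\sigma(f)\neq f$, then $\Z(\C)$ has a simple object $Y$ with
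\[\frac1f-\frac1{\sigma(f)}=\pm\frac{\dim(Y)}{\dim(\C)}.\]
\end{introlem}

The closest earlier result is Schopieray's inequality for character sums of the numbers $1/\sigma(\dim\C)$ \cite{Sch}. We use that inequality, and we follow his method of applying the congruence representation to twist-fixed vectors. What we add is an integrality property of the local factors of the representation, which turns an estimate into an identity. The outcome resembles Brauer's relations among character degrees in a block of defect one \cite{Br}.

\paragraph{Application 1.} Our main result combines the lemma with two finiteness theorems for units.

\begin{introthm}
Let $\K$ be a number field and $r\in\ZZ_{\geq1}$. Up to equivalence, there are finitely many fusion categories $\C$ of rank $r$ with $\K_0=\K$ such that
\begin{equation}\tag{$\ast$}\label{star}
\text{each quadratic subfield of $\K_0$ is ramified at an odd prime not dividing $\dim(\C)$.}
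\end{equation}
In particular, if $[\K:\Q]$ is odd, there are finitely many fusion categories of rank $r$ with $\K_0=\K$.
\end{introthm}

No pivotal structure is assumed, and the other primes dividing $\dim(\C)$ are unrestricted. For quadratic fields, finiteness holds for all $\K$ together and is effective (Proposition \ref{prop:quad}). Condition \eqref{star} holds for the extended Haagerup categories, for Haagerup-Izumi categories of order $n$ when some odd prime divides $n^2+4$ exactly once, and for near-group categories of type $G+|G|$ when some odd prime divides $|G|+4$ exactly once. The theorem does not settle Ostrik's question in full, and Section \ref{sec:discussion} describes what remains.

\paragraph{Application 2.} Put $\Q_n:=\Q(\cos(2\pi/n))$. It was found in \cite{GS} that the dimension fields of quantum group categories are quadratic or of the form $\Q_n$, with two exceptions. The exception of odd degree is the cubic field of conductor 13, which is also the dimension field of the extended Haagerup category $\mathcal{EH}$. Gannon and Schopieray raise the possibility that the axioms force this scarcity, and consider it unlikely. Under a hypothesis at one prime, they do force it.

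\begin{introodd}
Let $\C$ be a fusion category with $[\K_0:\Q]>1$ odd, and let $p$ be a prime which is totally ramified in $\K_0$ and does not divide $\fpdim(\C)$. Then either $\K_0=\Q_p$, or $p=13$ and $\fpdim(\C)$ is an integer multiple of $\fpdim(\mathcal{EH})$.
\end{introodd}

\paragraph{Application 3.} A fusion category has \emph{minimal rank} if its rank equals $[\K_0:\Q]$. It is asked in \cite[Section 6]{GS} whether these exist in every rank. For spherical categories they do not.

\begin{introseven}
There is no spherical fusion category of rank $7$ with $[\K_0:\Q]=7$.
\end{introseven}

\section{Preliminary notions}\label{sec:prelim}

All categories are over $\mathbb{C}$, and $\zeta_N:=\exp(2\pi i/N)$. A nonzero algebraic number $x$ is a \emph{$d$-number} if $\sigma(x)/x$ is a unit for all $\sigma\in\Gal(\overline\Q/\Q)$. Unlike \cite{O09}, we do not require $x$ to be integral. The valuation $v_p(x)$ of a $d$-number, normalized by $v_p(p)=1$, is the same at all primes above $p$.

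\subsection{Formal codegrees}

Each irreducible complex representation $E$ of the Grothendieck ring $K(\C)$ has a \emph{formal codegree} $f_E$, which is a totally positive algebraic integer. One of the $f_E$ is $\fpdim(\C)$, and \cite[Section 2]{O15}
\begin{equation}\label{eq:trace}
[z:\one]=\sum_E\frac{\Tr_E(z)}{f_E}\quad(z\in K(\C)),\qquad\text{so}\qquad\sum_E\frac{\dim(E)}{f_E}=1.
\end{equation}
By Ocneanu rigidity, only finitely many fusion categories have Frobenius-Perron dimension below a given bound \cite{ENO}.

Every fusion category $\C$ has a \emph{sphericalization} $\tilde\C$ \cite[Remark 3.1, Proposition 5.14]{ENO}. This is a spherical fusion category whose rank, global dimension and Frobenius-Perron dimension are twice those of $\C$. Passing to $\tilde\C$ affects neither $\K_0$ nor \eqref{star}.

\subsection{The Drinfeld center}

Let $\C$ be spherical. Then $\Z:=\Z(\C)$ is modular with trivial central charge. Write $S=(s_{X,Y})$ for its unitary $S$-matrix, so that $s_{\one,Y}=\dim(Y)/\dim(\C)$, and $T=\mathrm{diag}(\theta_Y)$. These act on the Hilbert space with orthonormal basis $\{e_Y\}$ indexed by the simple objects. Let $F:\Z\to\C$ be the forgetful functor. For each $E$ there is a simple object $X_E\in\Z$ such that \cite[Theorems 2.5 and 2.13]{O15}
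\begin{equation}\label{eq:XE}
\theta_{X_E}=1,\qquad s_{\one,X_E}=1/f_E,\qquad F(Y)\text{ acts on $E$ by the scalar }s_{Y,X_E}/s_{\one,X_E}.
\end{equation}
In particular $f_E$ divides $\dim(\C)$.

The assignment $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)\mapsto S$, $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)\mapsto T$ defines a representation $\rho$ of $SL_2(\ZZ/N)$ over $\Q(\zeta_N)$, where $N$ is any multiple of the order of $T$. For $a\in(\ZZ/N)^\times$ let $\sigma_a(\zeta_N)=\zeta_N^a$ and $G_a:=\rho(\mathrm{diag}(a,a^{-1}))$. Then $G_a$ is a signed permutation matrix and
\begin{equation}\label{eq:galois}
\sigma_a(S)=G_aS=SG_a^{-1};
\end{equation}
see \cite{NS10} and \cite[Theorem II]{DLN}. It follows, by checking on generators, that
\begin{equation}\label{eq:galois2}
\sigma_a(\rho(g))=\rho\bigl(\mathrm{diag}(a,1)\,g\,\mathrm{diag}(a,1)^{-1}\bigr).
\end{equation}
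The ratios $s_{W,Y}/s_{\one,Y}$ are algebraic integers. By \eqref{eq:galois} and unitarity, each $s_{\one,Y}$ is therefore a real $d$-number whose inverse is an algebraic integer.

\begin{lem}\label{lem:moments}
Let $\C$ be spherical, and put $\xi_E:=1/f_E$. Then every $\xi_E$ lies in $\K_0$. Moreover, for any integers $a_\sigma$ indexed by $\Gal(\K_0/\Q)$ with $\sum_\sigma a_\sigma=0$,
\[\sum_E\dim(E)\,\xi_E\prod_\sigma\sigma(\xi_E)^{a_\sigma}\in\ZZ.\]
\end{lem}

\begin{proof}
Let $\sigma\in\Gal(\Q(\zeta_N)/\Q)$. By \eqref{eq:galois}, $\sigma$ carries the row of $S$ indexed by $\one$ to the row of some $Y$, up to sign. By \eqref{eq:XE}, $A_\sigma:=F(Y)$ acts on every $E$ by $\pm\sigma(\xi_E)/\xi_E$, with a common sign. This sign is $+$ because $\fpdim(A_\sigma)>0$. If $\sigma$ fixes $\K_0$, then $\fpdim(A_\sigma)=1$, so $A_\sigma$ is an invertible object and its positive eigenvalues all equal $1$. This is the first claim. In general the eigenvalues of $A_\sigma$ are units, so $A_\sigma$ is a unit of the ring $K(\C)$. Apply \eqref{eq:trace} to $\prod_\sigma A_\sigma^{a_\sigma}$.
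\end{proof}

\subsection{Two theorems on units}

Let $\K$ be a number field, $\mathcal{O}_\K$ its ring of integers, and $\mathrm{h}$ the absolute logarithmic Weil height. We use two consequences of the subspace theorem.
\begin{itemize}
\item[(U1)] \cite{Ev} The equation $x_1+x_2+x_3=1$ has finitely many solutions in units of $\mathcal{O}_\K$ for which no subsum of the left side vanishes.
\item[(U2)] \cite{CZ} For each $\epsilon>0$ there is a constant $C$ such that, for all multiplicatively independent units $u,v\in\mathcal{O}_\K$, the norm $m$ of the ideal $(u-1,v-1)$ satisfies $\log m\leq\epsilon\max(\mathrm{h}(u),\mathrm{h}(v))+C$.
\end{itemize}
Unit equations were first applied to rank-finiteness in \cite{BNRW}. There the primes dividing the dimension are bounded in advance, which is not the case here.

\section{The main lemma}\label{sec:main}

In this section $\C$ is spherical and $p$ is a prime. Write $N=p^jN'$ with $j\geq1$ and $p\nmid N'$. The decomposition $SL_2(\ZZ/N)=SL_2(\ZZ/p^j)\times SL_2(\ZZ/N')$ gives factorizations $S=S_pS'$ and $T=T_pT'$, in which $T_p$ and $T'$ are powers of $T$. The subgroup $U$ of all $a\equiv1\pmod{N'}$ in $(\ZZ/N)^\times$ is the inertia group at $p$. By \eqref{eq:galois2}, $S_p$ has entries in $\Q(\zeta_{p^j})$, and
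\[\sigma_a(S_p)=G_aS_p=S_pG_a^{-1}\qquad(a\in U).\]

\subsection{Integrality of the local factors}

The next proof uses a congruence for Frobenius-Schur indicators, of the kind which underlies the Cauchy theorems of \cite{NS07,BNRW}.

\begin{lem}\label{lem:integral}
The matrices in $\rho(SL_2(\ZZ/N'))$ are integral at every prime above $p$. The matrix $S_p$ is integral at every prime not above $p$.
\end{lem}

\begin{proof}
The second claim follows from the first, applied to the other primes. Fix a prime $\p$ of $\Q(\zeta_N)$ above $p$. For $z=\sum_Wz_WW\in K(\Z)\otimes\Q(\zeta_N)$, let $M_z$ be the matrix of multiplication by $z$. By the Verlinde formula $D_z:=SM_zS^{-1}$ is diagonal, and every diagonal matrix over $\Q(\zeta_N)$ has this form. With $L:=STS^{-1}$, define
\[\nu_m(z):=L^mD_zL^{-m}e_\one=ST^mM_zT^{-m}S^{-1}e_\one.\]
For simple $W$, the $Y$-coordinate of $\nu_m(W)$ is $\sum_{A,B}s_{Y,A}\,s_{B,\one}\,[W\otimes B:A]\,(\theta_A/\theta_B)^m$. This is the generalized Frobenius-Schur indicator \cite[Sections 2 and 5]{NS10}: it is the trace of a rotation operator on $\mathrm{Hom}(Y,W^{\otimes m})$ whose $m$th power is the scalar $\theta_Y^{-1}$. In particular $\nu_1(z)_Y=\theta_Y^{-1}z_Y$.

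Let $m$ be a power of $p$. Taking $m$th powers is additive modulo $\p$, both on eigenvalues and in the commutative ring $K(\Z)$. Hence for $\p$-integral $z$,
\begin{equation}\label{eq:frob}
\nu_m(z)_Y^{\,m}\equiv\theta_Y^{-1}\sum_Wz_W^m\,[W^{\otimes m}:Y]\equiv\theta_Y^{-1}(z^m)_Y\pmod\p.
\end{equation}

Choose $t$ with $D_t=T'$, and suppose $t$ is not $\p$-integral. Then there is $\pi\in\p$ such that $z:=\pi t$ is $\p$-integral and nonzero modulo $\p$. Take a power $m$ of $p$ with $m\equiv0\pmod{p^j}$ and $m\equiv1\pmod{N'}$. Since $t$ has finite order, we may take $m$ so large that $z^m\equiv0\pmod\p$. Now $L^{m-1}$ lies in $\rho(SL_2(\ZZ/p^j))$, so it commutes with $D_z=\pi T'$. Thus $\nu_m(z)=\nu_1(z)$, and \eqref{eq:frob} gives $z\equiv0\pmod\p$, a contradiction. So $M_t=S^{-1}T'S$ is $\p$-integral. Together with $T'$ it generates the finite group $\rho(SL_2(\ZZ/N'))$.
\end{proof}

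\subsection{Differences of conjugates}

Put $\zeta:=\zeta_p$. For $k\in\F_p$ let $Q_k$ be the orthogonal projection onto the $\zeta^k$-eigenspace of $T_p$. It is a coordinate projection, and $Q_0$ commutes with every $G_a$. We need the following estimate of Schopieray \cite[Lemma 4.1]{Sch}. If $T_pw=w$, and $U$ acts on $w$ through the $G_a$ by a character $\chi$ of conductor $p^i$, then
\begin{equation}\label{eq:sch}
\|Q_0S_pw\|^2\leq p^{-i}\|w\|^2.
\end{equation}
The vector $Q_0S_pw$ transforms by $\overline\chi$, so distinct characters give orthogonal images.

\begin{lem}\label{lem:main}
Let $p$ be an odd prime, $X\in\Z$ a simple object, and $\xi:=s_{\one,X}$. Assume that the order of $\theta_X$ is prime to $p$, that $v_p(\xi)>-1$, and that $\sigma_a(\xi)\neq-\xi$ for all $a\in U$. Let $n$ be the ramification index of $p$ in $\Q(\xi)$.
\begin{itemize}
\item[(a)] If $a\in U$ and $\sigma_a(\xi)\neq\xi$, there is a simple $Y\in\Z$ with $s_{\one,Y}=\pm(\xi-\sigma_a(\xi))$ and $\theta_Y^p=\theta_X^p$.
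\item[(b)] The index $n$ divides $p-1$, and $v_p(\xi)=1/n-1$.
\item[(c)] If $\sigma\in\Gal(\Q(\zeta_N)/\Q)$ fixes the column $Se_X$, then $\sigma^2$ is trivial on the subfield of $\Q(\zeta)$ of degree $n$.
\end{itemize}
The hypotheses hold for $X=X_E$ whenever $p$ does not divide $f_E$.
\end{lem}

\begin{proof}
The last sentence follows from \eqref{eq:XE} and the total positivity of $f_E$.

\emph{Step 1: denominators.} We have $S_pe_X=\xi\,S'^{-1}(Se_X/\xi)$. By Lemma \ref{lem:integral}, the coordinates of $S_pe_X$ are integral away from $p$ and have valuation at least $v_p(\xi)>-1$ at $p$.

For $a\in U$, the vector $G_a^{-1}e_X$ is a signed basis vector fixed by $T_p$, and $\langle G_a^{-1}e_X,Se_\one\rangle=\sigma_a(\xi)$. By hypothesis no two of these vectors are opposite. So any two are equal or orthogonal.

\emph{Step 2: the coordinates of $Q_0S_pe_X$ lie in $\Q(\zeta)$.} Let $U_1\subset U$ consist of the $a\equiv1\pmod p$. Let $e_Z$ be fixed by $T_p$, and let $w$ be $e_Z$ minus its average over the $G_a$ with $a\in U_1$. Put $\alpha:=\langle S_pe_X,w\rangle$. This is the $Z$-coordinate of $S_pe_X$ minus its average over $U_1$, so we must show $\alpha=0$.

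The $U_1$-average of a $p^j$th root of unity is itself or zero. Hence $p\alpha$ is an algebraic integer by Step 1. Only characters of conductor at least $p^2$ occur in $w$, so \eqref{eq:sch} gives $\|Q_0S_p^{-1}w\|\leq1/p$. Also $\langle G_a^{-1}e_X,S_p^{-1}w\rangle=\sigma_a(\alpha)$ for $a\in U$. By Bessel's inequality, the squared absolute values of the conjugates of $p\alpha$ have sum at most $1$. If $\alpha\neq0$, it has at least two conjugates, since its trace is zero. The arithmetic-geometric mean inequality then makes this sum at least $2$. So $\alpha=0$.

\emph{Step 3: an integer vector.} For $x\in\F_p^\times$ let $u_x$ be the average of $G_a^{-1}e_X$ over the $a\in U$ with $a\equiv x\pmod p$. Let $H\subset\F_p^\times$ be the image of the stabilizer of $e_X$ in $U$, and put $m:=|H|$. The vector $u_x$ depends only on $xH$, and distinct cosets give vectors with disjoint supports. There is a number $\lambda\leq1$ such that each $u_x$ is $\lambda$ times a sum of $1/\lambda$ signed basis vectors. Define
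\[c:=\sum_{x\in\F_p^\times}\zeta^xS_pu_x=\Tr_{\Q(\zeta)/\Q}(\zeta S_pu_1),\]
where the trace is taken in each coordinate. Then
\begin{equation}\label{eq:norm}
\|c\|^2=\lambda\sum_{x\in\F_p^\times}\sum_{h\in H}\zeta^{x(1-h)}=\lambda(p-m).
\end{equation}
By Steps 1 and 2, $Q_0S_pu_1=Q_0S_pe_X$ has coordinates in the inverse different of $\Q(\zeta)$. So $Q_0c$ has coordinates in $\ZZ$.

Moreover $Q_0c\neq0$. Indeed $G_ac=\Tr(\zeta^{1/a}S_pu_1)$ for $a\in U$, so $Q_0c=0$ would force $Q_0S_pe_X=0$. But $0\neq\xi=\langle S_pe_X,S'^{-1}e_\one\rangle$, and $S'^{-1}e_\one$ is fixed by $T_p$.

\emph{Step 4: an identity.} For $b\in U$, multiplication of $2\times2$ matrices gives
\begin{equation}\label{eq:bruhat}
S_p^{-1}T_p^bS_p=T_p^{-1/b}S_p^{-1}G_bT_p^{-1/b}.
\end{equation}
Let $w$ be any vector such that $S_p^{-1}w$ is fixed by $T_p$. Then \eqref{eq:bruhat} gives $\langle T_p^bS_pu_x,w\rangle=\langle u_{x/b},w\rangle$, and so $\langle T_p^bc,w\rangle=\sum_x\zeta^{bx}\langle u_x,w\rangle$. In the expansion $Q_k-Q_0=p^{-j}\sum_{b\bmod p^j}(\zeta^{-kb}-1)T_p^b$, the terms with $p\mid b$ vanish. For $k\neq0$ we obtain
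\begin{equation}\label{eq:key}
\langle Q_kc,w\rangle-\langle Q_0c,w\rangle=\frac1p\sum_{x\in\F_p^\times}\sum_{b\in\F_p}(\zeta^{-kb}-1)\zeta^{bx}\langle u_x,w\rangle=\langle u_k,w\rangle.
\end{equation}
This applies to $w=c$ and to $w=Se_\one$.

\emph{Step 5: $Q_0c$ is a signed basis vector.} Put $q:=\|Q_0c\|^2$, a positive integer. Taking $w=c$ in \eqref{eq:key} gives
\begin{equation}\label{eq:Qk}
\|Q_kc\|^2=q+\langle u_k,c\rangle\qquad(k\neq0).
\end{equation}
The coordinates of $Q_0c$ are integers, so their absolute values have sum at most $q$. Hence $\sum_{k\neq0}\langle u_k,c\rangle\geq-m\lambda q$, and \eqref{eq:norm} yields
\[(p-m\lambda)q\leq pq+\sum_{k\neq0}\langle u_k,c\rangle=\sum_{k\in\F_p}\|Q_kc\|^2\leq\lambda(p-m).\]
As $q\geq1\geq\lambda$, we must have $q=\lambda=1$ and equality throughout. Thus $u_1=e_X$, and
\[Q_0c=-u_y\quad\text{for some }y\in\F_p^\times.\]
All coordinates of $S_pe_X$ now lie in the inverse different of $\Q(\zeta)$, so $c$ itself has coordinates in $\ZZ$.

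\emph{Step 6: conclusions.} If $k\notin yH$ is nonzero, \eqref{eq:Qk} says that the integer vector $Q_kc$ has norm $1$. So $Q_kc=\pm e_W$ for some simple $W$, and \eqref{eq:key} with $w=Se_\one$ reads $\pm s_{\one,W}=\sigma_k(\xi)-\sigma_y(\xi)$. Here $k$ and $y$ are lifted to $U$. Define $Y$ by $G_ye_W=\pm e_Y$. Then $\pm s_{\one,Y}=\sigma_{k/y}(\xi)-\xi$. The vector $e_Y$ is fixed by $T_p^p$ and has the same $T'$-eigenvalue as $e_X$. This proves (a).

Let $z:=\langle S_pe_X,e_X\rangle$. Then $\Tr(\zeta^{1/x}z)=\langle c,u_x\rangle$, which is $-1$ for $x\in yH$ and $0$ otherwise. Therefore
\[z=\frac1p\sum_{x\in yH}(1-\zeta^{-1/x}).\]
The power sums of $H$ of degrees $1,\ldots,m-1$ vanish in $\F_p$, and that of degree $m$ does not. Expanding in powers of $1-\zeta^{-1/y}$ gives $v_p(z)=m/(p-1)-1$. By Step 1, $-1<v_p(\xi)\leq m/(p-1)-1$. Since $n$ divides $(p-1)/m$ and $v_p(\xi)\in\frac1n\ZZ$, we get $n=(p-1)/m$ and (b).

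For (c), write $\sigma=\sigma_a\sigma_b$ with $a\in U$ and $b\equiv1\pmod{p^j}$. Then $G_aG_be_X=e_X$, so $G_bu_x=u_{ax}$. Since $G_b$ commutes with $S_p$, we have $G_bc=\sum_x\zeta^xS_pu_{ax}=G_ac$. Applying $Q_0$ gives $u_{ay}=u_{y/a}$, so $a^2\in H$.
\end{proof}

\begin{example}
The irrational formal codegrees of the Haagerup category are $(39\pm9\sqrt{13})/2$, and $13$ divides neither. Their reciprocals differ by $1/\sqrt{13}$. This is $s_{\one,Y}$ for each of the six simple objects of the center whose twist has order $13$.
\end{example}

\section{Rank-finiteness}\label{sec:finite}

Fix $r\in\ZZ_{\geq1}$ and a number field $\K$. Dimension fields are real and abelian, so we assume $\K$ is too. Put $\Gamma:=\Gal(\K/\Q)$, and let $\Gamma^2$ be its subgroup of squares. The fixed field of $\Gamma^2$ is the compositum of the quadratic subfields of $\K$. We first control the action of $\Gamma^2$ on formal codegrees, which does not require \eqref{star}.

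\subsection{Reduction to quadratic subfields}

\begin{prop}\label{prop:squares}
As $\C$ runs over the spherical fusion categories of rank $r$ with $\K_0=\K$, the units $u_E(\sigma):=\sigma(\xi_E)/\xi_E$ with $\sigma\in\Gamma^2$ take finitely many values.
\end{prop}

\begin{proof}
Otherwise there is a sequence of categories along which $B:=\max\{\mathrm{h}(u_E(\sigma)):E,\ \sigma\in\Gamma^2\}$ tends to infinity. For each category, let $\mathcal{A}$ be the $\mathcal{O}_\K$-algebra of functions of $E$ spanned by the monomials $\prod_\sigma\sigma(\xi_E)^{a_\sigma}$ with $\sum_\sigma a_\sigma=0$. By Lemma \ref{lem:moments},
\begin{equation}\label{eq:A}
\sum_E\dim(E)\,\xi_E\,\phi(E)\in\mathcal{O}_\K\qquad(\phi\in\mathcal{A}).
\end{equation}
Write $E\sim E'$ if $u_E(\sigma)=u_{E'}(\sigma)$ for all $\sigma\in\Gamma^2$.

Suppose $E\not\sim E'$, and choose $\sigma\in\Gamma^2$ with $\eta:=u_E(\sigma)/u_{E'}(\sigma)\neq1$. This is a totally positive unit, and $\prod_{\tau\in\Gamma^2}\tau(\eta)=1$. Some conjugate $\tau(\eta)$ is multiplicatively independent of $\eta$. For if not, $\Gamma$ acts by signs on the line spanned by $\eta$ in $\mathcal{O}_\K^\times\otimes\Q$. Then $\Gamma^2$ fixes $\eta$, by total positivity, and so $\eta=1$.

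By (U2), the norm $m$ of the ideal $(\eta-1,\tau(\eta)-1)$ satisfies $\log m=o(B)$. The functions $\phi_1(E''):=u_{E''}(\sigma)-u_{E'}(\sigma)$ and $\phi_2:=\tau\circ\phi_1$ lie in $\mathcal{A}$, are constant on equivalence classes, and vanish at $E'$. Their values at $E$ generate the ideal $(\eta-1,\tau(\eta)-1)$, which contains $m$. So some element of $\mathcal{A}$ equals $m$ on the class of $E$ and $0$ on the class of $E'$.

Multiply these elements over the at most $r$ choices of $E'$. We find that $\mathcal{A}$ contains $m_E$ times the indicator function of the class of $E$, for a positive integer $m_E$ with $\log m_E=o(B)$. Put
\[\Sigma:=\sum_{E''\sim E}\dim(E'')\,\xi_{E''}.\]
Then $m_E\Sigma\in\mathcal{O}_\K$ by \eqref{eq:A}, and all conjugates of $\Sigma$ lie in $(0,1]$ by \eqref{eq:trace}. Hence $\mathrm{h}(\Sigma)\leq\log m_E$. But $u_E(\sigma)=\sigma(\Sigma)/\Sigma$ for $\sigma\in\Gamma^2$, so $\mathrm{h}(u_E(\sigma))\leq2\log m_E$. As $E$ was arbitrary, $B=o(B)$, a contradiction.
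\end{proof}

\subsection{A well-ordered set of formal codegrees}

\begin{lem}\label{lem:unit}
Let $u\in\mathcal{O}_\K^\times$ be such that $1-u$ is a $d$-number. Then, with finitely many exceptions $u$, we have $\tau(u)\in\{u,u^{-1}\}$ for all $\tau\in\Gamma$.
\end{lem}

\begin{proof}
The number $v:=(\tau(u)-1)/(u-1)$ is a unit, and $\tau(u)-vu+v=1$. By (U1), only finitely many $u$ occur in solutions with no vanishing subsum. Since $u\neq1$, a vanishing subsum means $\tau(u)=vu$ and $v=1$, or else $\tau(u)=-v$ and $-vu=1$.
\end{proof}

\begin{prop}\label{prop:well}
The formal codegrees of all spherical fusion categories of rank $r$ which have $\K_0=\K$ and satisfy \eqref{star} form a well-ordered subset of $\mathbb{R}$.
\end{prop}

\begin{proof}
We show that any infinite sequence of such codegrees $f$ has a nondecreasing subsequence. We suppress the index, and write $\xi:=1/f$ and $u(\sigma):=\sigma(\xi)/\xi$ for $\sigma\in\Gamma$. The $u(\sigma)$ are totally positive units. Let $P$ be the set of odd primes which ramify in $\K$ and do not divide the global dimension, and let $I_p\subset\Gamma$ be the inertia group at $p$. After passing to a subsequence, $P$ is constant, and each $u(\sigma)$ is either constant or \emph{unbounded}, meaning that its height tends to infinity. By Proposition \ref{prop:squares}, $u(\sigma)$ is constant for $\sigma\in\Gamma^2$. By \eqref{star}, $\Gamma$ is generated by $\Gamma^2$ and the $I_p$ with $p\in P$.

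Let $p\in P$ and $\sigma\in I_p$, with $u(\sigma)$ unbounded. As $f$ divides the global dimension, $p$ does not divide $f$. By Lemma \ref{lem:main}(a), $1-u(\sigma)$ is a $d$-number. By Lemma \ref{lem:unit} we may assume that $u(\sigma)$ is a unit of norm $1$ in a fixed quadratic subfield. The automorphism $\sigma$ is nontrivial on this subfield, because the product of the conjugates of $u(\sigma)$ under $\langle\sigma\rangle$ is $1$. Let $k_1,\ldots,k_l$ be the distinct quadratic fields arising in this way, where possibly $l=0$. For each $i$ choose $p_i\in P$ and $\tau_i\in I_{p_i}$ such that $t_i:=u(\tau_i)\in k_i$ is unbounded.

Now let $p\in P$, and suppose $\sigma\in I_p$ is nontrivial on $k_i$. Since $\Gamma$ is abelian,
\[\tau_i(u(\sigma))/u(\sigma)=\sigma(t_i)/t_i=t_i^{-2}.\]
So $u(\sigma)$ is unbounded, and the left side is $u(\sigma)^{-2}$. Thus
\begin{equation}\label{eq:ti}
u(\sigma)=t_i.
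\end{equation}
In particular no element of $I_p$ is nontrivial on two of the $k_i$. A group is not a union of two proper subgroups, so $I_p$ acts nontrivially on at most one $k_i$. Hence the $p_i$ are distinct, and $I_{p_i}$ fixes $t_{i'}$ for $i'\neq i$.

Put $\xi_i:=\xi(1-t_1)\cdots(1-t_i)$. We claim that the center has a simple object $Y_i$ with $s_{\one,Y_i}=\pm\xi_i$ whose twist has order dividing $p_1\cdots p_i$. For $i=0$ this is \eqref{eq:XE}. Given $Y_{i-1}$, we have $v_{p_i}(\xi_{i-1})\geq v_{p_i}(\xi)>-1$, and $\sigma(\xi_{i-1})/\xi_{i-1}=u(\sigma)>0$ for $\sigma\in I_{p_i}$. So Lemma \ref{lem:main}(a) applies to $Y_{i-1}$ at $p_i$. Since $\xi_{i-1}-\tau_i(\xi_{i-1})=\xi_i$, it produces $Y_i$. We conclude that $1/\xi_l$ is an algebraic integer.

Consider $\sigma(\xi_l)/\xi_l$ for $\sigma$ in $\Gamma^2$ or in some $I_p$ with $p\in P$. If $\sigma$ fixes every $k_i$, this ratio is $u(\sigma)$, which is constant. Otherwise $\sigma$ moves exactly one $k_i$, and by \eqref{eq:ti} the ratio is $t_i(1-t_i^{-1})/(1-t_i)=-1$. These $\sigma$ generate $\Gamma$, so any two terms of the sequence $\xi_l$ have a rational quotient. The algebraic integers $1/\xi_l$ therefore lie in $\ZZ\beta$ for one fixed $\beta>0$, and
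\[f=g\,\beta\,|1-t_1|\cdots|1-t_l|\qquad\text{with }g\in\ZZ_{\geq1}.\]
Each $t_i$ is a nonzero power of the fundamental unit $\varepsilon_i>1$ of $k_i$. So $|1-t_i|$ lies in the union of the two increasing sequences $1-\varepsilon_i^{-a}$ and $\varepsilon_i^a-1$ with $a\geq1$. On a subsequence, every factor of $f$ is nondecreasing.
\end{proof}

Landau's argument needs only well-ordering, so it now applies.

\begin{theorem}\label{thm:main}
Let $\K$ be a number field and $r\in\ZZ_{\geq1}$. Up to equivalence, there are finitely many fusion categories of rank $r$ which have $\K_0=\K$ and satisfy \eqref{star}.
\end{theorem}

\begin{proof}
It suffices to bound $\fpdim(\C)$. Replacing $\C$ by $\tilde\C$ and $r$ by $2r$, we may assume $\C$ is spherical. Suppose $\fpdim(\C)\to\infty$ along a sequence. Passing to a subsequence, we may assume that the number and dimensions of the representations $E$ are constant. By Proposition \ref{prop:well} we may also assume that each $f_E$ is nondecreasing. Since $\sum_E\dim(E)/f_E=1$, each $f_E$ is then constant. But one of them is $\fpdim(\C)$.
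\end{proof}

\subsection{Quadratic fields}

For quadratic fields neither (U1) nor (U2) is needed, and the field may vary.

\begin{prop}\label{prop:quad}
For each $r$ there are finitely many fusion categories of rank $r$ which have $[\K_0:\Q]=2$ and satisfy \eqref{star}. Their Frobenius-Perron dimensions are effectively bounded in terms of $r$.
\end{prop}

\begin{proof}
Again we may assume $\C$ is spherical. Let $\Omega$ be the set of positive algebraic integers of degree at most $2$ which are maximal in absolute value among their conjugates. Finitely many elements of $\Omega$ lie below any bound, and they can be listed. A formal codegree $f\notin\Omega$ has a conjugate $f'>f$, and $f'\in\Omega$. By Lemmas \ref{lem:moments} and \ref{lem:main}(a), the inverse of $1/f-1/f'$ is an algebraic integer. It has trace zero, so
\[\frac1f=\frac1{f'}+\frac1{\sqrt k}\qquad\text{with }k\in\ZZ_{\geq1}.\]
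Thus \eqref{eq:trace} writes $1$ as a sum of at most $2r$ reciprocals of elements of $\Omega$, one of which is $\fpdim(\C)$. The smallest of these elements is at most $2r$. For each choice of it the next smallest is bounded in the same way, and so on.
\end{proof}

\section{Dimension fields of odd degree}\label{sec:odd}

Let $\eta\approx1.3772$ be the largest root of $X^3+X^2-4X+1$, which generates the cubic field of conductor $13$. The extended Haagerup subfactor has index $3+\eta$, and its principal graphs \cite{BMPS} give
\[\fpdim(\mathcal{EH})=125\eta^2+300\eta-80=\frac{65}{7-5\eta}.\]
The congruence in the following proof adapts the method used by Gras to study power bases of cyclic fields \cite{Gr}.

\begin{prop}\label{prop:odd}
Let $\C$ be a fusion category with $n:=[\K_0:\Q]>1$ odd, and let $p$ be a prime which is totally ramified in $\K_0$ and does not divide $\fpdim(\C)$. Then either $\K_0=\Q_p$, or $p=13$ and $\fpdim(\C)$ is an integer multiple of $\fpdim(\mathcal{EH})$.
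\end{prop}

\begin{proof}
Abelian fields of odd degree are unramified at $2$, so $p$ is odd. Apply Lemma \ref{lem:main} to the object $X\in\Z(\tilde\C)$ attached to the formal codegree $f=2\fpdim(\C)$, with $\xi=1/f$. By \eqref{eq:XE}, the column $Se_X$ has entries $\fpdim(Y)/f$. If $\sigma$ fixes $\K_0$, then $\sigma^2$ fixes this column, because $\fpdim(Y)^2\in\K_0$ \cite[Section 2]{GS}. By Lemma \ref{lem:main}(c), $\sigma^4$ is trivial on the subfield of $\Q(\zeta_p)$ of degree $n$, and so is $\sigma$ because $n$ is odd. Thus $\K_0$ is this subfield.

Let $\p$ be the prime of $\K_0$ above $p$. By Lemma \ref{lem:main}(b), $\xi$ has order $1-n$ at $\p$. So $\sigma\mapsto\sigma(\xi)/\xi\bmod\p$ is an isomorphism from $\Gal(\K_0/\Q)$ onto the group $\mu_n$ of $n$th roots of unity in $\F_p$. By Lemma \ref{lem:main}(a), $\delta_\sigma:=\sigma(\xi)-\xi$ is a $d$-number with integral inverse for every $\sigma\neq1$.

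\emph{Reduction to cubic fields.} The number $\delta_{\sigma^i}$ is a sum of conjugates of $\delta_\sigma$, so $\delta_{\sigma^i}/\delta_\sigma$ is integral. As $\sigma$ is a power of $\sigma^2$, the quotient $\delta_{\sigma^2}/\delta_\sigma$ is a unit. Its residue is $1+x$, where $x\in\mu_n$ corresponds to $\sigma$. Taking norms gives $(1+x)^{2n}=1$ for all $x\in\mu_n\setminus\{1\}$. Hence the remainder of $(1+X)^{2n}-1$ modulo $X^n-1$ has all its coefficients equal in $\F_p$. Note that $p\geq2n+1$. With $b:=\binom{2n}n$, the first three coefficients give
\[1+b\equiv2n+\frac{bn}{n+1}\equiv n(2n-1)+\frac{bn(n-1)}{(n+1)(n+2)}\pmod p.\]
The first congruence says $b\equiv(2n-1)(n+1)$, and the second then becomes $(2n+1)(n-3)\equiv0$. So either $p=2n+1$ and $\K_0=\Q_p$, or $n=3$ and $p>7$. Assume the latter.

\emph{The cubic case.} Let $\sigma$ generate $\Gal(\K_0/\Q)$, and let $\mathcal{R}$ be the set of units $w$ with $\sigma(w)=-1/(1+w)$. Each $w\in\mathcal{R}$ is a root of $X^3-mX^2-(m+3)X-1$, where $m=\Tr(w)$. The roots of the polynomial with parameter $-m-3$ are the conjugates of $1/w$, which are not in $\mathcal{R}$. By a theorem of Okazaki \cite[Theorem 1.4]{Ho}, distinct integers $m\geq-1$ define the same field only if they lie together in one of
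\[\{-1,5,12,1259\},\qquad\{0,3,54\},\qquad\{1,66\},\qquad\{2,2389\}.\]
These fields have conductors $7$, $9$, $13$ and $19$. So $\mathcal{R}$ has at most two Galois orbits if $p=13$ or $19$, and at most one otherwise.

If $x$ and $x-\sigma(x)$ are $d$-numbers in $\K_0$, then $\mathcal{R}$ contains
\[R(x):=\frac{x-\sigma(x)}{\sigma(x)-\sigma^2(x)}\qquad\text{and}\qquad R(1/x)=R(x)\frac{\sigma^2(x)}x.\]
This pair determines $x$ up to a rational factor. Call $x$ \emph{admissible} if also $v_p(x)\in\frac13+\ZZ$. The number $\xi$ is admissible. For admissible $x$, the residue of $\sigma(x)/x$ is a fixed primitive cube root of unity $\omega$, so $R(x)\equiv\omega^{-1}$ and $R(1/x)\equiv\omega$ modulo $\p$. Conjugate units have equal residues. Thus $\mathcal{R}$ has two orbits with different residues, and $p=13$ or $19$.

Suppose $p=19$. Choose $\sigma$ so that $\mathcal{R}$ contains a root $w$ of $X^3-2X^2-5X-1$. Then $x:=7-2w$ has norm $-1$, the number $w-\sigma(w)$ has norm $\pm19$, and $R(x)=w$. So $R(1/x)\in\mathcal{R}$ has the same residue as $w$. It is not conjugate to $w$, since that would make $x$ a rational multiple of $1$, $w$ or $1+w$. The two orbits then have the same residue, a contradiction.

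So $p=13$. The orbits of $R(x)$ and $R(1/x)$ are determined by their residues. Hence there are at most three admissible $x$, up to conjugation and rational factors. The numbers $7-5\eta$, $5+2\eta$ and $2-7\eta$ have norm $\pm13$, as does $\eta-\sigma(\eta)$. They are therefore admissible, and they are pairwise inequivalent. Only the first has all its conjugates of one sign.

Since $f$ is totally positive and maximal among its conjugates, $f=13g/(7-5\eta)$ with $g\in\Q$. As $f$ is integral with $v_{13}(f)=2/3$, we have $g\in\ZZ$. Integrality of $1/\delta_\sigma$ gives $5\mid g$, and integrality of $f/2$ gives $2\mid g$. Thus $\fpdim(\C)=(g/10)\fpdim(\mathcal{EH})$.
\end{proof}

\section{Fusion categories of minimal rank}\label{sec:minimal}

We use the global form of Schopieray's inequality \cite[Theorem 5.1]{Sch}. If $\C$ is spherical with $D:=\dim(\C)$, and $\chi$ is a character of $\Gal(\Q(D)/\Q)$ of conductor $q$, then
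\begin{equation}\label{eq:sch2}
\Bigl|\sum_\tau\chi(\tau)/\tau(D)\Bigr|^2\leq1/q.
\end{equation}

\begin{prop}\label{prop:seven}
There is no spherical fusion category of rank $7$ with $[\K_0:\Q]=7$.
\end{prop}

\begin{proof}
Suppose $\C$ is one. Then $K(\C)\otimes\Q\cong\K_0$. So all simple objects are self-dual, their dimensions $d_x$ form a $\Q$-basis of $\K_0$, and the formal codegrees are the seven conjugates of $D$. The norm of $D$ is $\det(\tau(d_x))^2$. This is at least the discriminant $q^6$ of $\K_0$, where $q\geq29$ is the conductor. The prime $2$ is unramified in $\K_0$.

\emph{The norm of $D$ is odd.} If not, linear independence of characters shows that two conjugates of $\dim$ agree modulo a prime $\p$ of $\Q(\zeta_N)$ above $2$. Changing $\p$, we may take them to be $\dim$ and $\sigma\circ\dim$, with $\sigma\neq1$. Put $\kappa:=2^{v_2(D)}$ and $y_\tau:=\kappa\,\tau(Se_\one)$. These vectors are $\p$-integral and nonzero modulo $\p$, and the reductions of $y_1$ and $y_\sigma$ are proportional.

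Use the notation of Section \ref{sec:main} with $p=2$, and write $\sigma=\sigma_a$ with $a\equiv1\pmod{2^j}$. Then $S'^{-1}y_{\sigma^i}=\kappa\,G_a^{-i}S_2e_\one$. By Lemma \ref{lem:integral} these vectors have nonzero reductions, which are proportional for $i=0,1$. Their coordinates lie in $\Q(\zeta_{2^j})$, whose residue field is $\F_2$. So the reductions are equal for $i=0,1$, and hence for all $i$. Thus all seven $y_\tau$ are congruent. Summing their $\one$-coordinates gives $\kappa\equiv7\kappa/D\not\equiv0\pmod\p$, which is false.

\emph{The second indicator.} By the Cauchy theorem \cite[Theorem 3.9]{BNRW}, the primes dividing the order of $T$ are those dividing the norm of $D$. So we may take $N$ odd. Relation \eqref{eq:bruhat}, taken in $SL_2(\ZZ/N)$ with $b=2$, gives $\langle T^2Se_\one,Se_\one\rangle=1/\sigma(D)$, where now $\sigma:=\sigma_2^{-1}$. The left side is $D^{-1}\sum_x\nu_2(x)d_x$ by \cite[Theorem 4.1]{NS07}, where $\nu_2(x)=\pm1$ is the Frobenius-Schur indicator. Therefore $D/\sigma(D)=\sum_x\pm d_x$. As the $d_x$ are linearly independent, $\sigma$ is nontrivial on $\K_0$. Put $z_\tau:=7/\tau(D)$. The Cauchy-Schwarz inequality in each embedding gives
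\begin{equation}\label{eq:BF}
z_{\sigma\tau}^2\leq49z_\tau.
\end{equation}

\emph{The estimate.} From \eqref{eq:trace}, from \eqref{eq:sch2} with Parseval's identity, and from the discriminant,
\[\sum_\tau z_\tau=7,\qquad\sum_\tau(z_\tau-1)^2\leq\frac{42}{29},\qquad\prod_\tau z_\tau\leq\frac{7^7}{29^6}<\frac1{700}.\]
For $z\geq1/10$ we have $\log z\geq(z-1)-2(z-1)^2$. If all $z_\tau\geq1/10$, the product would be at least $e^{-84/29}>1/20$. So some $z_\tau$ equals $1-\delta$ with $\delta>0.9$.

The other six have mean greater than $1.15$, and their squared deviations from this mean sum to at most $42/29-7\delta^2/6<0.504$. Each of them therefore exceeds $1.15-(0.504\cdot5/6)^{1/2}>1/2$. For $z\geq1/2$ we have $\log z\geq(z-1)-(z-1)^2$, so the logarithm of their product is at least $\delta+\delta^2-42/29>0$. Hence $z_\tau<1/700$. But \eqref{eq:BF} gives $z_\tau>1/196$.
\end{proof}

\begin{note}
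It is also asked in \cite{GS} whether minimal rank categories are braided. A familiar category shows that they need not be. The even part of the $E_8$ subfactor has rank $4$ and $\K_0=\Q_{15}$. A braiding would make it a modular category with transitive Galois action. By \cite{NWZ} its rank would then be a product of numbers $(p-1)/2$ over distinct primes $p>3$, and $4$ is not such a product.
\end{note}

\section{Discussion}\label{sec:discussion}

\paragraph{Rank-finiteness discussion} By Theorem \ref{thm:main}, an infinite family of fusion categories of one rank must have an infinite subfamily of one of two kinds. Either the dimension fields are all distinct, or they all contain one field $\Q(\sqrt d)$, with $d>1$ square-free, and the odd part of $d$ divides every global dimension. We have not excluded either kind. For the first, the obstacle is that (U1) and (U2) give no height bounds which are uniform in $\K$. For the second, the vector $c$ in the proof of Lemma \ref{lem:main} need not be integral. The second kind would be excluded by a positive answer to the following.

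\begin{question}
Does Proposition \ref{prop:well} hold without condition \eqref{star}?
\end{question}

\paragraph{Dimension field discussion} In a field of prime degree every ramified prime is totally ramified. So Proposition \ref{prop:odd} shows that a fusion category with a new dimension field of odd prime degree must have Frobenius-Perron dimension divisible by every ramified prime.

\begin{question}
Is every dimension field of odd prime degree either of the form $\Q_n$ or the cubic field of conductor $13$?
\end{question}

\end{document}
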